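\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,mathtools,amssymb}
\usepackage[margin=1in,includehead]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq\leqslant
\let\geq\geqslant

\begin{document}

\title{A direct proof of the tight Erd\H{o}s--P\'osa bound for tree minors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dujmovi\'c, Joret, Micek, and Morin (2024) showed that if $T$ is a $t$-vertex tree and a graph has no $k$ disjoint $T$ minors, then all its $T$ minors can be destroyed by deleting at most $t(k-1)$ vertices.
Their argument rests on a strengthening of the theorem that graphs excluding a forest have small pathwidth.
We give a proof that needs only Menger's theorem and uses no decomposition of the graph.
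It also yields their bound for forests.
\end{abstract}

\maketitle

\section{Introduction}

A classical theorem of Erd\H{o}s and P\'osa~\cite{EP} states that in a graph without $k$ disjoint cycles, some $\mathcal{O}(k\log k)$ vertices meet every cycle.
(Throughout, graphs are finite and \emph{disjoint} means vertex-disjoint.)
Robertson and Seymour~\cite{RS} obtained a bound depending only on $k$ and $H$ when cycles are replaced by subgraphs having a fixed planar graph $H$ as a minor.
After an improvement by Chekuri and Chuzhoy~\cite{CC}, this bound was brought down to $\mathcal{O}_H(k\log k)$ by Cames van Batenburg, Huynh, Joret, and Raymond~\cite{CHJR}.

For forests the logarithm is unnecessary, as Fiorini, Joret, and Wood~\cite{FJW} discovered.
Dujmovi\'c, Joret, Micek, and Morin~\cite{DJMM} then determined the exact bound for trees.
The purpose of this note is to give a simpler proof of their theorem.

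\begin{theorem}[\cite{DJMM}]
\label{thm:tree}
Let $T$ be a $t$-vertex tree and let $k\geq 1$.
If a graph $G$ does not have $k$ disjoint subgraphs with a $T$ minor each, then $G-X$ is $T$-minor-free for some $X\subseteq V(G)$ with $|X|\leq t(k-1)$.
\end{theorem}

\noindent The example $G=K_{tk-1}$ shows that $t(k-1)$ cannot be lowered.
The new proof also covers the extension to forests.

\begin{theorem}[\cite{DJMM}]
\label{thm:forest}
Let $F$ be a $t$-vertex forest whose largest component has $t'$ vertices, and let $k\geq 1$.
If a graph $G$ does not have $k$ disjoint subgraphs with an $F$ minor each, then $G-X$ is $F$-minor-free for some $X\subseteq V(G)$ with $|X|\leq tk-t'$.
\end{theorem}

The proof in~\cite{DJMM} goes through the pathwidth theorem of Bienstock, Robertson, Seymour, and Thomas~\cite{BRST}.
It imports a stronger form of that theorem, implicit in Diestel's proof~\cite{D95}, which provides a subgraph with a $T$ minor and a narrow path decomposition whose last bag contains the boundary of the subgraph.
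It then cuts this decomposition at the first bag that completes a $T$ minor.
A recent rooted variant by Claus, Joret, and Rambaud~\cite{CJR} takes the same route, and we know of no other.

We keep one idea from the proofs of the pathwidth theorem: a model of $T$ is grown one leaf at a time, and Menger's theorem keeps its branch sets attached to an advancing boundary.
Our version of this step is closest to Seymour's~\cite{S23}; Leaf and Seymour~\cite{LS} use a similar extremal choice in the setting of brambles.
The simplification comes from running the argument on the vertex sets that induce $T$-minor-free subgraphs, rather than on those with a narrow path decomposition ending at the boundary.
The latter property is not inherited by subsets.
To make up for this, Seymour needs a further application of Menger's theorem and a lemma that transfers decompositions along disjoint paths~\cite[1.2]{S23}, which he calls the heart of his proof.
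Being $T$-minor-free is inherited by subsets, so both steps disappear.
Moreover, the argument now stops exactly at the separator we want, so the cutting step of~\cite{DJMM} disappears as well.

The same proof gives the following statement, which appears in~\cite{DJMM} with the bound $2\cdot 3^{p+1}k$.

\begin{corollary}
\label{cor:pw}
Let $p,k\geq 1$.
If a graph $G$ does not have $k$ disjoint subgraphs of pathwidth at least $p$, then $G-X$ has pathwidth less than $p$ for some $X\subseteq V(G)$ with $|X|\leq \frac12(3^{p+1}-1)(k-1)$.
\end{corollary}

\section{Proof}

Given a graph $G$ and $A\subseteq V(G)$, the \emph{boundary} $\partial A$ consists of the vertices of $A$ that have a neighbor outside $A$.
Boundaries are always taken in $G$.
We write $A+v$ for $A\cup\{v\}$.
A \emph{model} of a graph $H$ is a family of disjoint nonempty connected vertex sets, one \emph{branch set} for each vertex of $H$, in which the branch sets of adjacent vertices are joined by an edge.
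A graph has an $H$ minor exactly when it contains a model of $H$.

For vertex sets $P$ and $Q$, a \emph{$P$--$Q$ path} meets $P$ exactly in its first vertex and $Q$ exactly in its last; it may be a single vertex.
Menger's theorem~\cite{M} says that if every vertex set meeting all $P$--$Q$ paths has size at least $j$, then there are $j$ disjoint $P$--$Q$ paths.
We first restate it in terms of boundaries.

\begin{lemma}
\label{lem:menger}
Let $A\subseteq B\subseteq V(G)$, and suppose that $|\partial C|\geq j$ whenever $A\subseteq C\subseteq B$.
Then $G[B]$ contains $j$ disjoint $A$--$\partial B$ paths, each starting in $\partial A$.
\end{lemma}

\begin{proof}
Let $S\subseteq B$ meet all $A$--$\partial B$ paths of $G[B]$.
Let $C$ consist of $S$ and the vertices of the components of $G[B]-S$ that meet $A$, so that $A\subseteq C\subseteq B$.
These components avoid $\partial B$, so all neighbors of their vertices lie in $B$, and hence in $C$.
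Thus $\partial C\subseteq S$ and $|S|\geq j$, and Menger's theorem in $G[B]$ gives the paths.
Each starts in $\partial A$, since it either leaves $A$ with its first edge or is a single vertex of $A\cap\partial B\subseteq\partial A$.
\end{proof}

All three results follow from the next lemma.
For Theorem~\ref{thm:tree}, ``$A$ is free'' will simply mean that $G[A]$ is $T$-minor-free.

\begin{lemma}
\label{lem:main}
Let $T$ be a $t$-vertex tree and let $G$ be a graph.
Suppose that some subsets of $V(G)$ are declared \emph{free}, so that $\varnothing$ is free, $V(G)$ is not, subsets of free sets are free, and every free set induces a $T$-minor-free subgraph.
Then there are a free set $A$ with $|\partial A|<t$ and a vertex $v$ such that $A+v$ is not free.
\end{lemma}

\begin{proof}
Choose subgraphs $T_0\subseteq T_1\subseteq\dots\subseteq T_t=T$, where $T_0$ is empty and $T_i$ is a tree on $i$ vertices for $i\geq1$.
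Call a free set $A$ \emph{good} if $i:=|\partial A|$ is at most $t$ and
\begin{enumerate}
\item\label{g:model} $G[A]$ contains a model of $T_i$ with exactly one vertex of $\partial A$ in each branch set, and
\item\label{g:min} no free superset of $A$ has fewer than $i$ boundary vertices.
\end{enumerate}
The empty set is good.
Let $A$ be an inclusion-wise maximal good set, let $i:=|\partial A|$, and fix a model as in~\eqref{g:model}.
Since $A$ is free, $i<t$.

If $i=0$, let $v$ be any vertex outside $A$; there is one because $V(G)$ is not free.
Otherwise, $T_{i+1}$ arises from $T_i$ by attaching a leaf to some vertex $u$.
The branch set of $u$ meets $\partial A$, so it has a neighbor $v\notin A$.
In both cases, adding the branch set $\{v\}$ gives a model of $T_{i+1}$ in $G[A+v]$, and $\partial(A+v)\subseteq(\partial A)+v$.

Suppose that $A+v$ is free.
Among the free supersets of $A+v$, choose $B$ with $j:=|\partial B|$ minimum.
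We show that $B$ is good, contrary to the maximality of $A$.
It satisfies~\eqref{g:min} by its choice.
Also, $i\leq j\leq|\partial(A+v)|\leq i+1\leq t$, where the first inequality holds by~\eqref{g:min} for $A$.
Put
\[
A':=\begin{cases} A & \text{if } j=i,\\ A+v & \text{if } j=i+1.\end{cases}
\]
Then $A'$ is good and $|\partial A'|=j$.
Indeed, in the second case $\partial(A+v)=(\partial A)+v$, so the model of $T_{i+1}$ gives~\eqref{g:model} and the minimality of $j$ gives~\eqref{g:min}.

Every set $C$ with $A'\subseteq C\subseteq B$ is free, being a subset of $B$, and so $|\partial C|\geq j$ by~\eqref{g:min} for $A'$.
By Lemma~\ref{lem:menger}, there are $j$ disjoint paths in $G[B]$ from $\partial A'$ to $\partial B$ that meet $A'$ only in their first vertices.
In the model of $T_j$ given by~\eqref{g:model} for $A'$, extend each branch set by the path that starts in it.
The $j$ branch sets remain disjoint, and each now contains one of the $j$ vertices of $\partial B$.
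Thus $B$ satisfies~\eqref{g:model}, and is good.
This contradiction shows that $A+v$ is not free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
We use induction on $k$.
If $G$ is $T$-minor-free, as it is when $k=1$, take $X:=\varnothing$.
Otherwise, call a set free if it induces a $T$-minor-free subgraph, and take $A$ and $v$ from Lemma~\ref{lem:main}.
Since $G[A+v]$ has a $T$ minor, $G':=G-(A+v)$ does not have $k-1$ disjoint subgraphs with a $T$ minor each.
By induction, $G'-X'$ is $T$-minor-free for some $X'$ with $|X'|\leq t(k-2)$.
Let $X:=X'\cup\partial A\cup\{v\}$, so that $|X|\leq t(k-1)$.
Every edge leaving $A$ has an end in $\partial A$, and hence
\begin{equation}
\label{eq:split}
\text{each component of $G-X$ is a subgraph of $G[A]$ or of $G'-X'$.}
\tag{$\star$}
\end{equation}
Both graphs are $T$-minor-free and $T$ is connected, so $G-X$ is $T$-minor-free.
\end{proof}

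For forests, only the counting changes.

\begin{proof}[Proof of Theorem~\ref{thm:forest}]
Let $F_1,\dots,F_n$ be trees of orders $t_1\leq\dots\leq t_n$ whose disjoint union is not a minor of $G$.
We show by induction on $n\geq1$ that there is a set $X$ with $|X|\leq t_1+\dots+t_{n-1}$ such that some $F_b$ is not a minor of $G-X$.
Applied to the components of $k$ disjoint copies of $F$, this proves the theorem.

Call a set free if the subgraph it induces has none of $F_1,\dots,F_n$ as a minor.
If $V(G)$ is free, as it is when $n=1$, take $X:=\varnothing$.
Otherwise, Lemma~\ref{lem:main} with $T=F_1$ gives a free set $A$ with $|\partial A|<t_1$ and a vertex $v$ such that $G[A+v]$ has some $F_a$ as a minor.
The disjoint union of the other $n-1$ trees is then not a minor of $G':=G-(A+v)$.
The $\ell$th of these trees has at most $t_{\ell+1}$ vertices, so induction gives a set $X'$ with $|X'|\leq t_2+\dots+t_{n-1}$ such that some $F_b$ is not a minor of $G'-X'$.
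Now $X:=X'\cup\partial A\cup\{v\}$ has the required size and satisfies~\eqref{eq:split}.
As $A$ is free and $F_b$ is connected, $F_b$ is not a minor of $G-X$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pw}]
We use three standard facts: pathwidth does not increase under taking minors; the pathwidth of a graph is the maximum over its components; and the complete ternary tree $T$ of height $p$, which has $t=\frac12(3^{p+1}-1)$ vertices, has pathwidth $p$.
Call a set free if it is empty or induces a subgraph of pathwidth less than $p$, and use induction on $k$.
If $V(G)$ is free, as it is when $k=1$, take $X:=\varnothing$.
Otherwise, take $A$ and $v$ from Lemma~\ref{lem:main}.
Since $G[A+v]$ has pathwidth at least $p$, induction applies to $G':=G-(A+v)$ and $k-1$, and gives a set $X'$ with $|X'|\leq t(k-2)$ such that $G'-X'$ has pathwidth less than $p$.
By~\eqref{eq:split}, the set $X:=X'\cup\partial A\cup\{v\}$ is as required.
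\end{proof}

\end{document}
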